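\documentclass{article}

\title{Lifting relations, autoequivalences and longest elements\\ to ambient derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Ob}{\operatorname{Obs}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\da}{\text{-}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bq}{\overline{\mathcal{B}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
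\newcommand{\Z}{\mathbb{Z}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\arr}[1]{\xrightarrow{#1}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\maketitle

\begin{abstract}
If a relation between twists holds on the subcategory generated by the objects we twist along, must it hold on the whole derived category? Grant showed that it must for positive words in periodic twists over a symmetric algebra. We treat arbitrary words and arbitrary DG-categories. What acts on the whole category is a central extension of the group of stably trivial autoequivalences of the subcategory. Its kernel can obstruct the lifting of a relation. The kernel vanishes for silting and simple-minded Calabi--Yau collections of dimension different from $1$, and for these a relation can be checked on a single object. We use this to describe lifts of longest elements as periodic twists in every finite Coxeter type. We also determine which derived autoequivalences of a self-injective algebra extend to every ambient category.
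\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

The spherical twists along an $A_n$-configuration $P_1,\ldots,P_n$ satisfy the braid relations, by work of Rouquier and Zimmermann \cite{rz} and Seidel and Thomas \cite{st}. For the projective modules of a Brauer line algebra, the positive lift of the longest permutation is a shift composed with an algebra automorphism \cite[Theorem 4.5]{rz}. Grant extended this to configurations of projective modules over any symmetric algebra $A$: the lift is a periodic twist, in the sense of \cite{gra1}, along $P=\bigoplus P_i$ \cite{gra2}.

His main tool was a lifting theorem \cite[Theorem 3.3.6]{gra2}. Put $E=\End_A(P)^\op$. If two products of twists along summands of $P$ agree on $\Db(E)$, then they agree on $\Db(A)$. A version for algebras which need not be symmetric, and for graded modules, is given in \cite[Theorem 4.8]{gra3}.

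More is known for particular configurations. In types ADE the braid group action is faithful in every Calabi--Yau dimension $d\neq1$. This is due to Brav and Thomas \cite{bt} for $d=2$ and to Nordskova and Volkov \cite{nv} in general, and the proofs recover a positive braid from its value on $P$. A related statement for marked surfaces is discussed by Qiu \cite{qiu}. Nordskova \cite{nor} computed the longest element on $\Db(E)$ in type $D$, checking relations in the stable Picard group, and a differential graded form of the type $A$ computation is in \cite[Lemma 3.1]{sei}. Barbacovi \cite{bar} showed how to write any product of spherical twists as the twist of one spherical functor. Here we look for a lifting theorem which applies to all autoequivalences that can be lifted, in any enhanced triangulated category, and which uses no combinatorics of the configuration.

Section \ref{sec-bim} contains the machinery. We let $A$ be a DG-category, and ask only that morphism spaces to and from $P$ are finite dimensional and that the Serre functor preserves $\thick(P)$. We call such an $A$ an \emph{ambient category} for $E$. An invertible $E\da E$-bimodule is \emph{stably trivial} if it is isomorphic to $E$ modulo perfect bimodules. Such bimodules form a group $\DPic_0(E)$, which contains all periodic twists. Remembering the isomorphism gives a central extension
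$$1\to\Ob(E)\to G(E)\to\DPic_0(E)\to1.$$

In Section \ref{sec-lift} we prove that $G(E)$ acts on every ambient category, with twists acting as twists (Theorem \ref{lifting} and Corollary \ref{sandwich}). The proof is a Mayer--Vietoris argument, similar in spirit to the gluing of invertible objects by Balmer and Favi \cite{bf}. We then consider $d$-Calabi--Yau collections which are silting, with $d\leq0$, or simple-minded, with $d\geq2$. Apart from simple blocks, this includes all projective modules over symmetric algebras. For these collections we prove the following (Theorem \ref{main}).
\begin{quote}
\emph{The whole group $\DPic_0(E)$ embeds in $\DPic(A)$, and an element of the image is determined by the isomorphism class of its value on $P$. In particular, two words in twists and their inverses give isomorphic functors on $\D(A)$ as soon as they agree on the object $P$.}
\end{quote}

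Section \ref{sec-limits} shows that these results are sharp. Relations between spherical twists can fail to lift if $d=1$, or if $d=2$ and the collection is not simple-minded. Whenever $E$ has a smooth ambient category, it has an ambient category on which $G(E)$ acts faithfully, so $\Ob(E)$ is exactly the obstruction (Theorem \ref{faithful}). For a self-injective algebra $E$, a standard autoequivalence extends to every ambient category if and only if it is a shift of a stably trivial one (Theorem \ref{maximal}).

In Section \ref{sec-long} we return to longest elements. For the collections above, suppose that periodic twists along the $P_i$, or products of such twists along orthogonal $P_i$, satisfy the braid relations of some finite Coxeter group. Then the longest element acts as a periodic twist along $P$ (Theorem \ref{coxeter}). The periodicity of $E$ is part of the conclusion. For ADE-configurations of spherical objects we prove this in every dimension, including $d=1$, and compute the shifts (Theorem \ref{ade}).

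\subsection{Conventions and notation}

We work over an algebraically closed field $k$. A complex is \emph{finite} if its total cohomology is finite dimensional.

A small DG-category $A$ is regarded as a DG-algebra with an idempotent $1_x$ for each object $x$. Finite dimensional algebras are basic and have one object for each vertex. Modules are left DG-modules $M=\bigoplus_x1_xM$ unless stated otherwise, and $M^*=\bigoplus_x\Hom_k(1_xM,k)$. We write $\D(A)$ and $\D(A\da B)$ for the derived categories of modules and bimodules, and $\per(A)$ and $\per(A\da B)$ for their compact objects. We call $A$ \emph{smooth} if $A\in\per(A\da A)$. We put $\Hom^m(M,M')=\Hom(M,M'[m])$ and write $\Hom^*$ for the sum over $m$.

All tensor products are derived, and tensor products over algebras are often written by juxtaposition. The isomorphism classes of invertible objects of $\D(A\da A)$ form the derived Picard group $\DPic(A)$. It acts on $\D(A)$ and $\per(A)$, and on $\Db(A)$ if $A$ is a finite dimensional algebra.

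Throughout, $e_1,\ldots,e_n$ are the idempotents of $n$ objects, and
$$e=e_1+\cdots+e_n,\qquad P_i=Ae_i,\qquad P=Ae,\qquad E=eAe.$$
The $P_i$ are pairwise non-isomorphic and have local endomorphism rings. Adjoining perfect modules to $A$ as new objects does not change its derived categories, so every such collection in an enhanced triangulated category arises in this way. We identify $\per(E)$ with $\thick(P)$.

\section{Bimodules modulo perfect complexes}\label{sec-bim}

Passing from an $A\da A$-bimodule $X$ to $eXe$ loses information. In this section we show that, for the bimodules of interest, the missing information is held in a Verdier quotient.

\subsection{Ambient categories}

\begin{defn}
The idempotent $e$ is \emph{admissible}, and $A$ is an \emph{ambient category} for $E$, if all the complexes $eA1_x$ and $1_xAe$ are finite and
$$\thick(Ae)=\thick((eA)^*)$$
in $\D(A)$. If moreover $Ae\cong(eA)^*[-d]$, we say that $e$ has \emph{dimension $d$}.
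\end{defn}

The module $(eA)^*$ is the image of $P$ under the Serre, or Nakayama, functor. So for a finite dimensional algebra, $e$ has dimension $0$ whenever the Nakayama functor permutes the $P_i$. This always holds if $A$ is symmetric. A $d$-spherical object has dimension $d$. Dualizing shows that the definition is left-right symmetric, and multiplying by $e$ shows that $E$ is an ambient category for itself.

From now on $e$ is admissible. The restriction functor
$$r:\D(A\da A)\to\D(E\da E),\qquad rX=eXe,$$
has the fully faithful left adjoint $jM=Ae\otimes_EM\otimes_EeA$. Put
$$\J_A=\thick(Ae\otimes_keA),\qquad \B_A=\thick(A,\J_A),\qquad \Bq_A=\B_A/\J_A.$$
The same notation applies to $E$, where $\J_E=\per(E\da E)$. The functors $r$ and $j$ restrict to inverse equivalences between $\J_A$ and $\J_E$.

\begin{lem}\label{orth}
For $J\in\J_A$ and $X\in\D(A\da A)$, the functor $r$ induces bijections
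$$\Hom(J,X)\cong\Hom(rJ,rX)\qquad\text{and}\qquad\Hom(X,J)\cong\Hom(rX,rJ).$$
\end{lem}
\begin{proof}
The first is the adjunction. By admissibility, $J$ lies in the thick subcategory generated by $I=(eA)^*\otimes_k(Ae)^*\cong(eA\otimes_kAe)^*$. Since $\RHom(K,I)\cong(rK)^*$, we have $\Hom^*(K,J)=0$ whenever $rK=0$. Take $K$ to be the cone of $jrX\to X$. Then $\Hom(X,J)\cong\Hom(jrX,J)\cong\Hom(rX,rJ)$.
\end{proof}

We say that $X\in\D(A\da A)$ \emph{extends} $W\in\D(E\da E)$ if $Xe\cong Ae\otimes_EW$ in $\D(A\da E)$.

\begin{lem}\label{monoidal}
Each $X\in\B_A$ extends $rX$. The categories $\B_A$ and $\Bq_A$ are monoidal under $\otimes_A$, and $r$ induces monoidal functors $\B_A\to\B_E$ and $\Bq_A\to\Bq_E$.
\end{lem}
\begin{proof}
As one-sided modules, $Xe\in\thick(Ae)$ and $eX\in\thick(eA)$. Indeed this holds for $A$, and it holds for $Ae\otimes_keA$ because $E$ is finite. Hence the natural map $Ae\otimes_EeXe\to Xe$ is invertible. It also follows that $X\J_A$ and $\J_AX$ lie in $\J_A$. So $\B_A$ is closed under tensor products and has $\J_A$ as a two-sided ideal, and the tensor product descends to $\Bq_A$. Finally, for $X'\in\B_A$ the natural map
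$$eXe\otimes_EeX'e=eX\otimes_A(Ae\otimes_EeX'e)\to eX\otimes_AX'e$$
is invertible by the first statement.
\end{proof}

\subsection{Patching morphisms}

\begin{lem}\label{patch}
Let $X,X'\in\B_A$. Suppose that $\alpha:X\to X'$ in $\Bq_A$ and $g:rX\to rX'$ in $\B_E$ have the same image in $\Bq_E$. Then some $f:X\to X'$ in $\B_A$ induces both $\alpha$ and $g$. If $\alpha$ and $g$ are invertible, so is $f$.
\end{lem}
\begin{proof}
Write $\alpha=t^{-1}\circ s$, where $s:X\to Z$ and there is a distinguished triangle
$$K[-1]\arr{b}X'\arr{t}Z\arr{c}K$$
with $K\in\J_A$. The map $r(s)-r(t)\circ g$ vanishes in $\Bq_E$, so it factors through $rJ$ for some $J\in\J_A$. By Lemma \ref{orth} both factors lift. Subtract the composite of the lifts from $s$. This does not change $\alpha$, and now $r(s)=r(t)\circ g$.

It follows that $r(c\circ s)=0$, so $c\circ s=0$ by Lemma \ref{orth}. Thus $s=t\circ f_0$ for some $f_0$, and $f_0$ induces $\alpha$. Since $r(t)\circ(r(f_0)-g)=0$, we have $r(f_0)-g=r(b)\circ r(a)$ for some $a:X\to K[-1]$, again by Lemma \ref{orth}. Put $f=f_0-b\circ a$.

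If $\alpha$ and $g$ are invertible, then the cone of $f$ lies in $\J_A$ and is killed by $r$. So it is zero.
\end{proof}

\subsection{Framed bimodules}

\begin{defn}
A \emph{framing} of $X\in\B_A$ is an isomorphism $\phi:A\to X$ in $\Bq_A$. Two framed bimodules are isomorphic if some isomorphism in $\B_A$ carries one framing to the other. Their isomorphism classes form a monoid $\F(A)$ under $\otimes_A$.
\end{defn}

Any bimodule which is isomorphic to $A$ modulo $\J_A$ lies in $\B_A$ and has a framing. For $u\in\Aut_{\Bq_A}(A)$, bifunctoriality of the tensor product gives
\begin{equation}\label{central}
(A,u)(X,\phi)=(X,\phi\circ u)=(X,\phi)(A,u).
\end{equation}
In particular $(A,u)$ is a central unit of $\F(A)$.

\begin{lem}\label{units}
A framed bimodule $(X,\phi)$ is a unit of $\F(A)$ if and only if $X\in\DPic(A)$.
\end{lem}
\begin{proof}
One direction is clear. Let $X$ be invertible and put $M=X^{-1}P\in\per(A)$. As $eM$ is finite, $\J_AM\subseteq\thick(P)$. So $\phi$ gives an isomorphism $M\cong XM\cong P$ modulo $\thick(P)$, and therefore $M\in\thick(P)$. Thus $X^{-1}\J_A\subseteq\J_A$, and tensoring $\phi$ with $X^{-1}$ shows that $X^{-1}$ has a framing $\phi'$. Both products of $(X,\phi)$ and $(X^{-1},\phi')$ have the form $(A,u)$, so they are units. Hence $(X,\phi)$ is a unit.
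\end{proof}

So the invertible bimodules which have a framing form a subgroup $\DPic_P(A)$ of $\DPic(A)$. For $A=E$ we write $\DPic_0(E)$ and call its elements \emph{stably trivial}. If $E$ is a self-injective algebra, this is the kernel of the map from $\DPic(E)$ to the group of stable autoequivalences of Morita type.

Let $G(E)$ be the group of units of $\F(E)$, and let $\Ob(E)$ be the cokernel of
$$\Aut_{\B_E}(E)\to\Aut_{\Bq_E}(E).$$
These are the unit groups of the degree $0$ Hochschild and singular Hochschild cohomology. By (\ref{central}) and Lemma \ref{units} there is a central extension
$$1\to\Ob(E)\to G(E)\to\DPic_0(E)\to1.$$

\section{A general lifting theorem}\label{sec-lift}

We now show that $\F(A)$ depends only on $E$. We then give conditions under which the framings can be forgotten.

\subsection{Twists}\label{ss-twists}

The following is Grant's construction \cite{gra1,gra2}, carried over to DG-categories.

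\begin{defn}
Let $\epsilon$ be a sum of some of the $e_i$, let $F=\epsilon A\epsilon$, and let $y:Y\to F$ be a morphism with $Y\in\per(F\da F)$. The associated \emph{twist along $A\epsilon$} is
$$\Psi_y=\cone(A\epsilon\otimes_FY\otimes_F\epsilon A\to A).$$
It is a \emph{periodic twist} if $\epsilon$ is admissible and $\cone(y)$ is an invertible bimodule which permutes the summands $Fe_i$ of $F$ up to shifts.
\end{defn}

The structure map $A\to\Psi_y$ has its cone in $\J_A$, so it is a framing. The restriction $r\Psi_y$, with its framing, is the twist for $E$ defined by the same $y$.

If $F$ is a connected self-injective algebra, the shifts are all equal and $\cone(y)\cong F_\tau[N]$ for an automorphism $\tau$. For $N\geq1$ the perfect complex $Y$ is then the projective part of an exact sequence
$$0\to F_\tau\to Y_{N-1}\to\cdots\to Y_0\to F\to0.$$
So $F$ is twisted periodic of period $N$, the complex $Y$ is a truncated resolution, and $\Psi_y$ is the periodic twist of \cite{gra1}.

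\begin{lem}\label{product}
A product of twists along summands of $P$ is a twist along $P$.
\end{lem}
\begin{proof}
The tensor product of the structure maps is invertible in $\Bq_A$. So its fibre is $jY$ for some perfect $Y$, and the map $jY\to A$ is adjoint to a map $Y\to E$.
\end{proof}

\subsection{Lifting framed bimodules}

\begin{thm}[Lifting theorem]\label{lifting}
For every ambient category $A$ of $E$, restriction is an isomorphism of monoids
$$r:\F(A)\arr{\sim}\F(E).$$
\end{thm}
\begin{proof}
It is a homomorphism by Lemma \ref{monoidal}. Suppose that $g$ is an isomorphism between the restrictions of $(X,\phi)$ and $(X',\phi')$. Lemma \ref{patch}, applied to $g$ and $\alpha=\phi'\circ\phi^{-1}$, gives an isomorphism $(X,\phi)\cong(X',\phi')$. So $r$ is injective.

Let $(W,\psi)\in\F(E)$ and write $\psi=t^{-1}\circ s$, with distinguished triangles
$$Y\arr{y}E\arr{s}Z\to Y[1]\qquad\text{and}\qquad W\arr{t}Z\arr{c}C\to W[1]$$
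in which $Y$ and $C$ are perfect. The structure map $\tilde s:A\to\Psi_y$ restricts to $s$, after a suitable identification $r\Psi_y\cong Z$. By Lemma \ref{orth}, $c$ lifts to a map $\Psi_y\to jC$. Its fibre $\tilde t:X\to\Psi_y$ restricts to $t$, after a suitable identification $rX\cong W$. Both $\tilde s$ and $\tilde t$ have cones in $\J_A$, and $(X,\tilde t^{-1}\circ\tilde s)$ restricts to $(W,\psi)$.
\end{proof}

\begin{cor}\label{sandwich}
The map $G(E)\to\DPic_0(E)$ factors as
$$G(E)\onto\DPic_P(A)\onto\DPic_0(E).$$
Both maps send twists to the corresponding twists. The kernel of the first is the image of $\Aut_{\Bq_A}(A)$ in $\Ob(E)$. In particular, every stably trivial autoequivalence of $E$ extends to an autoequivalence of $A$.
\end{cor}
\begin{proof}
Take units in Theorem \ref{lifting} and use Lemmas \ref{units} and \ref{monoidal}.
\end{proof}

Applied to an admissible $\epsilon$ in place of $e$, the theorem shows that $\Psi_y$ is invertible if and only if $\cone(y)$ is. So periodic twists are autoequivalences, as was shown for symmetric algebras in \cite{gra1}.

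\subsection{Checking relations on one object}

\begin{defn}
We call $e$ \emph{pure} if it has dimension $d$ and one of the following holds.
\begin{itemize}
\item[(S)] $d\leq0$ and $H^m(E)=0$ for $m>0$. If $d=0$, we also ask that $H^0(E)$ has no simple block.
\item[(M)] $d\geq2$, $H^m(E)=0$ for $m<0$, and $H^0(E)=k^n$.
\end{itemize}
\end{defn}

So the $P_i$ form a silting or a simple-minded collection in $\thick(P)$. Since $E\cong E^*[-d]$, the cohomology of $E$ lies between degrees $0$ and $d$. For $d=0$ we may therefore regard $E$ as a self-injective algebra. For a finite dimensional algebra $A$ with no simple block, $e$ is pure as soon as the Nakayama functor permutes the $P_i$.

Assume that $e$ is pure. Call a finite $E\da E$-bimodule \emph{low} if its cohomology lies in degrees $\leq0$ in case (S), or in degrees $\geq0$ in case (M). Let $\mathcal P$ be the closure under extensions of the bimodules $(Ee_i\otimes_ke_lE)[m]$, where $m\geq0$ in case (S) and $m\leq0$ in case (M).

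\begin{lem}\label{vanish}
For $C\in\mathcal P$ we have $\Hom(E,C[1])=0$. If $d\neq0$, then also $\Hom(E,C)=0$.
\end{lem}
\begin{proof}
We have $E\cong E^*[-d]$ as left modules and as right modules, so $E\otimes_kE\cong(E\otimes_kE)^*[-2d]$ as bimodules. Hence
$$\Hom(E,(E\otimes_kE)[m])\cong H^{m-2d}(E^*)\cong H^{m-d}(E).$$
This vanishes for $m>d$ in case (S) and for $m<d$ in case (M). Both claims follow.
\end{proof}

\begin{lem}\label{cells}
Every morphism from a perfect bimodule $C$ to a low bimodule $V$ factors through an object of $\mathcal P$.
\end{lem}
\begin{proof}
Put $V_0=V$. Given a low bimodule $V_a$, choose homogeneous bases of the spaces $e_iH^*(V_a)e_l$. They define a map $F_a\to V_a$ which is surjective on cohomology, where $F_a$ is a finite sum of generators of $\mathcal P$. In case (M) it is bijective on $H^0$, because $H^0(E)=k^n$. Its cone $V_{a+1}$ is finite and satisfies
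$$H^m(V_{a+1})=\ker\left(H^{m+1}(F_a)\to H^{m+1}(V_a)\right),$$
so it is low in both cases.

The maps $V_a\to V_{a+1}$ vanish on cohomology, so their homotopy colimit is zero. As $C$ is compact, the composite $C\to V\to V_a$ vanishes for large $a$. Thus our morphism factors through the fibre of $V\to V_a$, which is an iterated extension of $F_0,\ldots,F_{a-1}$.
\end{proof}

\begin{prop}\label{rigid}
Let $e$ be pure and let $(W,\phi)\in G(E)$, with $W\cong E$ as left modules. Then $\phi$ is induced by a morphism $E\to W$ in $\B_E$, and every such morphism is invertible. In particular $(W,\phi)=1$.
\end{prop}
\begin{proof}
The bimodule $W$ is low. Write $\phi=t^{-1}\circ s$, where $t:W\to Z$ is the cone of a map $C\to W$ with $C$ perfect. By Lemma \ref{cells} this map factors through some $C'\to W$ with $C'\in\mathcal P$. The cone $t':W\to Z'$ of the latter has the form $t'=a\circ t$, so $\phi=t'^{-1}\circ(a\circ s)$. As $\Hom(E,C'[1])=0$, the map $a\circ s$ factors through $t'$. So $\phi$ is induced by a morphism $f:E\to W$.

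Fix any such $f$. The inverse of $(W,\phi)$ satisfies the same hypothesis, so its framing is induced by some $f':E\to W^{-1}$. Then
$$z=(W\otimes f')\circ f:E\to WW^{-1}\cong E$$
induces the identity in $\Bq_E$, and so $1-z$ factors through a perfect bimodule. We claim that $z$ is invertible.

If $d\neq0$, then $z=1$ by Lemmas \ref{cells} and \ref{vanish}. If $d=0$, then $z$ lies in the centre of $E$, which is a product of local rings, one for each block. If $z$ were not invertible on some block, then $1-z$ would be, and that block would be a perfect bimodule. It would then be self-injective of finite global dimension, hence simple, which we have excluded.

So $f$ is a split monomorphism. As $H^*(E)$ and $H^*(W)$ have the same dimension, $f$ is invertible.
\end{proof}

\begin{thm}\label{main}
Let $e$ be pure. Then $\Ob(E)=1$, and restriction is an isomorphism
$$\DPic_P(A)\arr{\sim}\DPic_0(E).$$
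For $X,X'\in\DPic_P(A)$ the following are equivalent:
\begin{enumerate}
\item $X\cong X'$ in $\D(A\da A)$;
\item $X$ and $X'$ induce isomorphic functors on $\D(A)$;
\item $rX\cong rX'$ in $\D(E\da E)$;
\item $XP\cong X'P$ in $\D(A)$.
\end{enumerate}
In particular this applies to any two words in periodic twists along summands of $P$ and their inverses.
\end{thm}
\begin{proof}
Proposition \ref{rigid} with $W=E$ gives $\Ob(E)=1$, so both maps in Corollary \ref{sandwich} are bijective. Clearly (1) implies (2) and (3), and each of these implies (4). If (4) holds, then $r(X^{-1}X')\cong E$ as left modules. By Proposition \ref{rigid} it is trivial in $\DPic_0(E)$, and so $X\cong X'$.
\end{proof}

Grant's theorem also allows twists which are not invertible, and we recover this too. When $\Ob(E)=1$, all framings of a given $E\da E$-bimodule are isomorphic, by (\ref{central}). So by Theorem \ref{lifting}, conditions (1) and (3) are equivalent for all bimodules which have a framing.

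An example of case (M) is given by the simple modules of the Ginzburg algebra of a quiver with potential without loops. The group generated by their spherical twists acts faithfully on isomorphism classes of objects. It is the same group in every enhanced $3$-Calabi--Yau category containing the category they generate as a full DG-subcategory.

\section{The limits of lifting}\label{sec-limits}

In this section we show that the central extension is really needed, and that the stably trivial autoequivalences and their shifts are the only ones which always lift.

\subsection{Two relations which do not lift}

\begin{eg}\label{curve}
Let $x$ be a point of a smooth projective curve. The sheaf $P=\OO_x$ is $1$-spherical and its twist is $-\otimes\OO(x)$ \cite[Example 8.10]{huy}. This line bundle is trivial on a neighbourhood of $x$, so the twist restricts to the identity of $\DPic(E)$. It is not the identity on the curve. All of (M) holds here except for the condition $d\geq2$.
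\end{eg}

\begin{eg}
Take a complex elliptic K3 surface with a fibre $C_1+C_2$ of type $I_2$. Let $P$ be the sum of the four $2$-spherical sheaves $\OO_{C_i}$ and $\OO_{C_i}(-1)$. By \cite[Lemma 4.15]{iu} we have $T_{\OO_{C_i}(-1)}T_{\OO_{C_i}}\cong-\otimes\OO(C_i)$. So a product of the four twists is $-\otimes\OO(C_1+C_2)$. This line bundle is pulled back from the base. It is trivial near the fibre and nontrivial on the surface, so again a relation holds for $E$ and fails for $A$.
\end{eg}

\subsection{The obstruction is exact}

Let $\Lambda$ be an ambient category for $E$, and let $\eta:\Lambda\to Q$ be the cone of $jE\to\Lambda$. Then $eQ=0=Qe$ in the derived category, and $Q\otimes_\Lambda-$ is the projection onto the modules $M$ with $\Hom^*(P,M)=0$. Since $\J_\Lambda Q=0$, the functor $X\mapsto XQ$ is defined on $\Bq_\Lambda$. We say that $X$ \emph{extends $W$ by the identity} if it extends $W$ and $XQ\cong Q$. Every $X\in\DPic_P(\Lambda)$ extends $rX$ by the identity.

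\begin{lem}\label{smooth}
Suppose that $\Lambda$ is smooth.
\begin{enumerate}
\item The functor $X\mapsto XQ$ is faithful on $\Bq_\Lambda$.
\item If $X\in\DPic(\Lambda)$ extends $W$ by the identity, then $X\in\DPic_P(\Lambda)$ and $W$ is stably trivial.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal L$ be the localizing subcategory generated by $\J_\Lambda$. It contains the image of $j$. By Neeman's localization theorem \cite[Theorem 2.1]{nee}, the functor
$$\per(\Lambda\da\Lambda)/\J_\Lambda\to\D(\Lambda\da\Lambda)/\mathcal L$$
is fully faithful. By smoothness, $\per(\Lambda\da\Lambda)$ contains $\B_\Lambda$ and all invertible bimodules.

If $X$ extends $W$, then $X\otimes\eta:X\to XQ$ has fibre $jW$, so it is invertible modulo $\mathcal L$. This map is natural in $X\in\B_\Lambda$, which proves (1). In (2) we get $X\cong XQ\cong Q\cong\Lambda$ modulo $\mathcal L$, and hence $X\cong\Lambda$ modulo $\J_\Lambda$.
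\end{proof}

Given a morphism of DG-algebras $\rho:C\to\Lambda$, we form the triangular matrix algebra
$$A_\rho=\begin{pmatrix}\Lambda&Q\\0&C\end{pmatrix},$$
where $C$ acts on $Q$ through $\rho$, and we place $e$ in the top left corner. As $eQ$ is acyclic, $A_\rho e$ and $eA_\rho$ are quasi-isomorphic to the restrictions of $\Lambda e$ and $e\Lambda$ along the projection $A_\rho\to\Lambda$. So $A_\rho$ is an ambient category for $E$. We write $\epsilon_1,\epsilon_2$ for the two diagonal idempotents and $X_{ab}=\epsilon_aX\epsilon_b$.

\begin{thm}\label{faithful}
If $E$ has a smooth ambient category, then it has an ambient category $A$ for which $G(E)\to\DPic(A)$ is injective. So a relation between twists holds in every ambient category if and only if it holds in $G(E)$.
\end{thm}
\begin{proof}
Let $\Lambda$ be smooth and take $A=A_\rho$ with $\rho$ the identity of $\Lambda$. Let $u\in\Aut_{\Bq_A}(A)$. By Corollary \ref{sandwich} we must show that $r(u)$ is induced by an automorphism of $E$.

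For $J\in\J_A$ we have $J_{11}\in\J_\Lambda$ and $J_{12}=J_{22}=0$. So $u$ gives an automorphism $u_{11}$ of $\Lambda$ in $\Bq_\Lambda$, together with automorphisms $u_{12}$ of $Q$ and $z=u_{22}$ of $\Lambda$ in $\D(\Lambda\da\Lambda)$. The action maps
$$X_{11}Q\to X_{12}\leftarrow QX_{22}$$
are natural in $X$, and all three functors kill $\J_A$. Taking $X=A$ gives $u_{11}\otimes Q=u_{12}=Q\otimes z$.

Now $Q\otimes z=z\otimes Q$. Indeed, both become $\eta\circ z$ after precomposing with $\eta$, and precomposition with $\eta$ is injective because $\Hom^*(jE,Q)=0$. Lemma \ref{smooth}(1) therefore gives $u_{11}=z$ in $\Bq_\Lambda$, and $r(u)$ is induced by $r(z)$.
\end{proof}

The hypothesis holds for every admissible collection on a smooth projective variety.

\subsection{Autoequivalences which do not lift}

Let $E$ be a finite dimensional self-injective algebra. Let $M$ be the basic module with the same indecomposable summands as $\bigoplus_{m\geq1}E/\rad^mE$, and put $\Lambda=\End_E(M)^\op$. Auslander showed that $\Lambda$ has finite global dimension \cite{aus}, so it is smooth. The summand $E$ of $M$ gives an idempotent $e$ with $e\Lambda e=E$ and
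$$\Lambda e=\Hom_E(M,E)\cong\Hom_E(M,E^*)\cong M^*=(e\Lambda)^*.$$
So $\Lambda$ is an ambient category for $E$. We shall attach to it an algebra with very few autoequivalences.

\begin{lem}\label{stiff}
There is an algebra $C$, with a surjection $\rho:C\to\Lambda$ which has a multiplicative linear section, such that:
\begin{enumerate}
\item every nonzero object of $\per(C)$ has an endomorphism space of uncountable dimension;
\item every element of $\DPic(C)$ has the form $C_\sigma[N]$, where $\rho\circ\sigma=\bar\sigma\circ\rho$ for an inner automorphism $\bar\sigma$ of $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U_1,\ldots,U_p$ be the following left submodules of $\Lambda^2$: the two axes, and the graphs $\{(x,xb):x\in\Lambda\}$ for $b$ in a basis of $\Lambda$. Let $R$ be the path algebra of the $p$-subspace quiver. Then $U=\Lambda^2\oplus\bigoplus_aU_a$ is a $\Lambda\da R$-bimodule on which the arrows act by the inclusions $U_a\to\Lambda^2$. Put
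$$C_0=\begin{pmatrix}\Lambda&U\\0&R\end{pmatrix}.$$
This is a connected finite dimensional algebra. Choose distinct uncountable cardinals $\kappa_v$ indexed by its vertices. Form $C$ by adding $\kappa_v$ loops at each vertex $v$, and declaring their products with each other and with $\rad C_0$ to be zero. Let $\rho$ be the projection onto $\Lambda$.

The radical of $C$ is nilpotent, so perfect complexes have minimal representatives. Let $K$ and $K'$ be minimal. In their Hom complex, the matrices with entries in the span of the new loops form a subcomplex of finite codimension with zero differential. So $\Hom^m(K,K')$ is infinite dimensional exactly when some $C1_v$ occurs in both $K^a$ and $K'^{a+m}$ for some $a$. Its dimension is then the largest such $\kappa_v$. This proves (1).

Let $Z\in\DPic(C)$. The complex $Z1_v$ involves $C1_v$, as its endomorphism space has dimension $\kappa_v$. For $u\neq v$ the complexes $Z1_u$ and $Z1_v$ involve no common projective, as $\Hom^*(Z1_u,Z1_v)$ is finite dimensional. So $Z1_v$ involves only $C1_v$. It is indecomposable and has no self-extensions of nonzero degree, so $Z1_v\cong C1_v[N_v]$. By connectedness the $N_v$ are equal. Thus $Z\cong C_\sigma[N]$ for an automorphism $\sigma$, which we may take to fix each $1_v$.

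Then $\sigma$ preserves $U$, its summand $\Lambda^2$, and the images $U_a\subseteq\Lambda^2$ of the arrows of $R$. It also preserves $\ker\rho=\{c:cU=0\}$. So it induces an automorphism $\bar\sigma$ of $\Lambda$, and acts $\bar\sigma$-semilinearly on $\Lambda^2$. As it preserves the axes, it acts as $\theta_1\oplus\theta_2$. As it preserves the graphs, $\theta_2(xb)=\theta_1(x)b$ for all $x,b\in\Lambda$. So $\theta_1=\theta_2$ is left multiplication by a unit $c$, and semilinearity gives $c\lambda=\bar\sigma(\lambda)c$ for all $\lambda\in\Lambda$.
\end{proof}

\begin{thm}\label{maximal}
Let $E$ be a finite dimensional self-injective algebra and let $W\in\DPic(E)$.
\begin{enumerate}
\item $W$ extends by the identity to an autoequivalence of every finite dimensional ambient algebra if and only if it is stably trivial.
\item $W$ extends to an autoequivalence of every ambient category if and only if some shift of $W$ is stably trivial.
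\end{enumerate}
\end{thm}
\begin{proof}
Both ``if'' statements follow from Corollary \ref{sandwich}. The rest of (1) is Lemma \ref{smooth}(2) for Auslander's algebra $\Lambda$.

For (2), take $A=A_\rho$ with $\rho$ as in Lemma \ref{stiff}, and suppose that $X\in\DPic(A)$ extends $W$. Each $K\in\per(A)$ fits into a distinguished triangle
$$A\epsilon_2\otimes_C\epsilon_2K\to K\to K'\to$$
with $K'\in\thick(A\epsilon_1)$ and $\epsilon_2K\in\per(C)$. The cohomology of $Q$ has at most countable dimension, and hence so does $\Hom^*(K',K)$. By Lemma \ref{stiff}(1), $\Hom^*(K,K)$ has at most countable dimension if and only if $\epsilon_2K=0$, that is, if and only if $K\in\thick(A\epsilon_1)$.

So $X$ and $X^{-1}$ preserve $\thick(A\epsilon_1)$ and its left orthogonal $\thick(A\epsilon_2)$. Hence $X_{11}$ and $X_{22}$ are invertible. Since $X\epsilon_2\in\thick(A\epsilon_2)$, the action map $Q\otimes_CX_{22}\to X_{12}$ is invertible. Since
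$$\epsilon_1X\cong\RHom_A(X^{-1}\epsilon_1,A)\in\thick(\epsilon_1A),$$
so is the action map $X_{11}Q\to X_{12}$. By Lemma \ref{stiff}(2),
$$X_{11}Q\cong Q\otimes_CC_\sigma[N]\cong Q[N]$$
in $\D(\Lambda\da C)$. Restricting along the section of $\rho$, the same holds in $\D(\Lambda\da\Lambda)$. Thus $X_{11}[-N]$ extends $W[-N]$ by the identity, and Lemma \ref{smooth}(2) applies.
\end{proof}

The ambient category used for (2) is an infinite dimensional DG-algebra. We do not know whether it is enough to test $W$ on finite dimensional algebras.

\section{Longest elements of finite Coxeter groups}\label{sec-long}

In \cite{gra2} the longest element is identified from an explicit knowledge of $E$ and its bimodule resolution. By Theorem \ref{main} we only need its effect on objects, and the braid relations are enough to control this.

\subsection{Periodic twists which satisfy braid relations}

Let $e$ be pure of dimension $d$, and suppose that each $e_i$ also has dimension $d$. Let $\Psi_i$ be a periodic twist along $P_i$, with $\Psi_iP_i\cong P_i[n_i]$ and $n_i\neq0$. Partition $\{1,\ldots,n\}$ into sets $I_s$, indexed by $s\in S$, so that $\Hom^*(P_i,P_l)=0$ for distinct $i,l$ in the same part. Put
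$$\Psi_s=\prod_{i\in I_s}\Psi_i,$$
with the factors in any fixed order. Then $\Psi_sP_i\cong P_i[n_i]$ for $i\in I_s$. Allowing parts with several elements includes the foldings of ADE diagrams, which give the braid relations of every finite Coxeter group \cite{cri}.

\begin{lem}\label{monomial}
Suppose that conjugation by $X\in\DPic_P(A)$ sends $\Psi_s$ to $\Psi_{s^*}$, for some permutation $s\mapsto s^*$ of $S$. Then $X$ permutes the $P_i$ up to shifts.
\end{lem}
\begin{proof}
Let $i\in I_s$ and $M=XP_i$. Then $\Psi_{s^*}^mM\cong M[mn_i]$. As $\Hom^*(M,M)$ is finite dimensional, the structure map $M\to\Psi_{s^*}^mM$ is zero for large $m$. Its cone lies in $\thick(P_l:l\in I_{s^*})$, and therefore so does $M$. These $P_l$ are orthogonal and $M$ is indecomposable, so $M\in\thick(P_l)$ for a single $l$.

In the same way $X^{-1}P_l\in\thick(P_{i'})$ for some $i'\in I_s$. Then $P_i\in\thick(P_{i'})$, so $i'=i$. Hence $M$ generates $\thick(P_l)$.

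In case (S), both $M$ and $P_l$ are silting objects of $\thick(P_l)$. In a Krull--Schmidt triangulated category with an indecomposable silting object, every basic silting object is a shift of it \cite[Theorem 2.26]{ai}. So $M$ is a shift of $P_l$.

In case (M), $\thick(P_l)$ has a bounded t-structure whose heart is a length category with unique simple object $P_l$ \cite{kn}. Let $a\leq b$ be the extreme degrees in which $M$ has cohomology for this t-structure. A composite $H^b(M)\onto P_l\hookrightarrow H^a(M)$ gives a map $M\to M[a-b]$ which factors through $P_l[-b]$ and is nonzero on $H^b$. As $M$ has no negative self-extensions, $a=b$. As $\End(M)=k$, the map is invertible, and $M\cong P_l[-b]$.

Finally, no $P_i$ is a shift of another, so $i\mapsto l$ is a permutation.
\end{proof}

We call $E$ \emph{connected} if the graph joining $i$ to $l$ whenever $\Hom^*(P_i,P_l)\neq0$ is connected.

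\begin{thm}\label{coxeter}
Suppose that the $\Psi_s$ satisfy the braid relations of a finite Coxeter group with generating set $S$. Let $\Delta$ be the image of the positive lift of its longest element. Then $\Delta$ is a periodic twist along $P$, and it is the only element of $\DPic_P(A)$ which sends $P$ to $\Delta P$. If $E$ is connected, then no positive power of $\Delta$ fixes any $P_i$.
\end{thm}
\begin{proof}
Let $w_0$ be the longest element, and put $s^*=w_0sw_0$ and $v=w_0s=s^*w_0$. If $\Psi_v$ denotes the positive lift of $v$, then $\Delta=\Psi_v\Psi_s=\Psi_{s^*}\Psi_v$, and so $\Delta\Psi_s=\Psi_{s^*}\Delta$. By Lemma \ref{monomial}, $\Delta$ permutes the $P_i$ up to shifts. By Lemma \ref{product}, $\Delta=\Psi_y$ for some $y:Y\to E$, and $\cone(y)\cong r\Delta$. So $\Delta$ is a periodic twist. Uniqueness is Theorem \ref{main}.

Let $E$ be connected, and suppose that $\Delta^m$ fixes some $P_i$. After replacing $m$ by a multiple, $\Delta^mP_l\cong P_l[N_l]$ for all $l$. A nonzero finite dimensional graded space is not isomorphic to a proper shift of itself. So $N_l=N_{l'}$ whenever $\Hom^*(P_l,P_{l'})\neq0$, and all $N_l$ are zero. By Proposition \ref{rigid} the structure map $E\to r\Delta^m$ is invertible. It factors through $E\to r\Psi_1$, because every $s$ occurs in $w_0$. So $P_1\to P_1[n_1]$ is a split monomorphism, contradicting $n_1\neq0$.
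\end{proof}

\begin{cor}\label{symmetric}
In Theorem \ref{coxeter}, let $A$ be a symmetric algebra and let $E$ be connected. Then $\Delta P\cong P[N]$ for some $N\geq1$, and $E$ is twisted periodic of period $N$. Moreover $\Delta$ is the periodic twist of any truncated resolution of that period.
\end{cor}
\begin{proof}
We have $r\Delta\cong E_\tau[N]$, and $N\neq0$ by the theorem. The structure map $E\to E_\tau[N]$ is nonzero, because it is invertible in $\Bq_E$ and $E$ is not a perfect bimodule. So $N\geq1$, and the fibre is a truncated resolution, as in Subsection \ref{ss-twists}. Every periodic twist of period $N$ sends $P$ to $P[N]$, so it equals $\Delta$.
\end{proof}

The orthogonality of the objects in each part cannot be dropped.

\begin{eg}
Let $T_1,T_2,T_3$ be the spherical twists along an $A_3$-configuration of projective modules over a symmetric algebra. By Theorem \ref{ade} below, $\Psi=(T_1T_2)^3$ is a periodic twist along $P_1\oplus P_2$. The braids $L_2=T_1^2$, $L_3=T_2L_2T_2$ and $L_4=T_3L_3T_3$ commute with each other, $L_2$ commutes with $T_3$, and $\Psi=L_2L_3$. So
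$$\Psi T_3\Psi T_3=L_2\cdot L_2L_3L_4=T_3\Psi T_3\Psi,$$
which is the braid relation of type $B_2$. The full twist $L_2L_3L_4$ sends each $P_i$ to $P_i[6]$. So the longest element of type $B_2$ sends $P_1$ to $P_1[8]$ and $P_3$ to $P_3[6]$. As $E$ is connected and these shifts differ, it is not a periodic twist along $P$.
\end{eg}

\subsection{Spherical twists in types ADE}

Now let $d$ be any integer. Suppose that each $P_i$ is \emph{$d$-spherical}: $e_i$ has dimension $d$, and $E_i=e_iAe_i$ has cohomology $k[x]/(x^2)$ with $x$ in degree $d$. The spherical twist $T_i$ is the twist defined by the multiplication map $E_i\otimes_kE_i\to E_i$. The cone of this map is isomorphic to $E_i[1-d]$ as a left and as a right module, so it is invertible. Thus $T_i$ is a periodic twist and $T_iP_i\cong P_i[1-d]$.

Let $\Gamma$ be a Dynkin diagram of type A, D or E, with vertices $1,\ldots,n$, simple roots $\alpha_i$, simple reflections $s_i$ and Coxeter number $h$. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Suppose that the $P_i$ form a \emph{$\Gamma$-configuration}: for $l\neq i$, the space $\Hom^*(P_l,P_i)$ is $1$-dimensional if $l$ and $i$ are adjacent, and zero otherwise.

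In the adjacent case let $d_{li}$ be the degree of this space, so that $d_{li}+d_{il}=d$. As $\Gamma$ is a tree, we can choose $c_i\in\frac12\Z$ with $d_{li}=d/2+c_l-c_i$. We recall a standard computation from \cite{st}, keeping track of the shift.

\begin{lem}\label{ranktwo}
Let $l\neq i$. If $l$ and $i$ are not adjacent, then $T_lP_i\cong P_i$. If they are adjacent, then $T_iT_lP_i\cong P_l[1-d/2+c_i-c_l]$.
\end{lem}
\begin{proof}
The first claim is clear. For the second, apply $\Hom^*(P_i,-)$ to the triangle
$$P_l[-d_{li}]\to P_i\arr{a}T_lP_i\to P_l[1-d_{li}].$$
The composite of the nonzero maps $P_i\to P_l[d_{il}]\to P_i[d]$ is nonzero by duality. It is not invertible, as $\Hom^*(P_i,P_l)$ is only $1$-dimensional. So $\Hom^*(P_i,T_lP_i)$ has basis $a$, and $T_iT_lP_i\cong\cone(a)\cong P_l[1-d_{li}]$.
\end{proof}

Conjugating the twist along a spherical object $M$ by $X\in\DPic(A)$ gives the twist along $XM$, and shifting $M$ does not change its twist. So the lemma gives the braid relations, and each element $w$ of the Weyl group has a well-defined positive lift $T_w$.

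\begin{thm}\label{ade}
For a $\Gamma$-configuration of $d$-spherical objects in any DG-category, $T_{w_0}$ is a periodic twist along $P$, and
$$T_{w_0}P_i\cong P_{i^*}\left[h-1-\tfrac{dh}{2}+c_i-c_{i^*}\right].$$
If $d\neq1$, it is the only element of $\DPic_P(A)$ with these values.
\end{thm}
\begin{proof}
Suppose that $w\alpha_i=\alpha_{i'}$. Let $2m$ be the number of positive roots $\beta$ with $w\beta<0$ and $(\beta,\alpha_i)\neq0$. We show by induction on the length of $w$ that
\begin{equation}\label{ribbon}
T_wP_i\cong P_{i'}[m(1-d/2)+c_i-c_{i'}].
\end{equation}
This is clear for $w=1$. Otherwise choose $l$ with $w\alpha_l<0$, and note that $l\neq i$. Write $w=w'v$, where $v\in\langle s_i,s_l\rangle$ and $w'$ is the shortest element of its coset. Then $v\neq1$, $T_w=T_{w'}T_v$, and the roots $w'\alpha_i$ and $w'\alpha_l$ are positive. Since $w'(v\alpha_i)$ is simple, $v\alpha_i$ is simple too. There are two possibilities.
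\begin{itemize}
\item The vertices $l$ and $i$ are not adjacent and $v=s_l$. Then $v\alpha_i=\alpha_i$, and the only inversion of $v$ is $\alpha_l$, which is orthogonal to $\alpha_i$.
\item They are adjacent and $v=s_is_l$. Then $v\alpha_i=\alpha_l$, and the inversions of $v$ are $\alpha_l$ and $\alpha_i+\alpha_l$. Neither is orthogonal to $\alpha_i$.
\end{itemize}
The other inversions of $w$ are the images under $v^{-1}$ of those of $w'$. So (\ref{ribbon}) follows from Lemma \ref{ranktwo} and the inductive hypothesis for $w'$.

Take $w=w_0s_i$. Then $w\alpha_i=\alpha_{i^*}$, and the inversions of $w$ are all the positive roots except $\alpha_i$. Exactly $4h-6$ roots are not orthogonal to $\alpha_i$ \cite[Ch.~VI, \S1.11, Proposition 32]{bou}, so $m=h-2$. The formula now follows from $T_{w_0}=T_wT_i$ and
$$(1-d)+(h-2)(1-d/2)=h-1-dh/2.$$
By Lemma \ref{product}, $T_{w_0}$ is therefore a periodic twist along $P$.

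Shifting the $P_i$ changes neither the twists nor $\DPic_P(A)$. As $\Gamma$ is a tree, we may arrange that $\{d_{il},d_{li}\}=\{0,d\}$ for every edge if $d\leq0$, and $\{d_{il},d_{li}\}=\{1,d-1\}$ for every edge if $d\geq2$. Then $e$ is pure, and uniqueness follows from Theorem \ref{main}.
\end{proof}

Uniqueness fails for $d=1$, already in type $A_1$, by Example \ref{curve}.

For projective modules over a symmetric algebra we have $d=0$ and may take all $c_i=0$. Then $E$ is twisted periodic of period $h-1$, and by Corollary \ref{symmetric} the longest element is the periodic twist of any truncated resolution of that period. In type $A_n$ the period is $n$. Using the resolution of Brenner, Butler and King \cite{bbk}, we recover the theorems of Grant and of Rouquier and Zimmermann with which we began.

\end{document}
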